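\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notat}{Notation}

\newcommand\z{\mathbb{Z}}
\newcommand\ip{[\tfrac1p]}
\newcommand\one{\mathbf{1}}
\newcommand\tw[1]{\langle #1\rangle}
\newcommand\dme{DM^{eff}}
\newcommand\dmge{DM^{eff}_{gm}}
\newcommand\chowe{Chow^{eff}}
\newcommand\pure{Pure^{eff}}
\newcommand\D{\mathcal{D}}
\newcommand\E{\mathcal{E}}
\newcommand\G{\mathcal{G}}
\newcommand\Q{\mathcal{Q}}
\newcommand\cS{\mathcal{S}}
\newcommand\T{\mathcal{T}}
\newcommand\m{\mathfrak{m}}
\newcommand\q{\mathfrak{q}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\co{Cone}
\DeclareMathOperator\spe{Spec}
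\DeclareMathOperator\loc{Loc}
\DeclareMathOperator\thick{Thick}
\DeclareMathOperator\trdeg{trdeg}

\begin{document}

\title{Integral motivic resolution of singularities\\ by pure motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be a perfect field of characteristic $p>0$. Bondarko proved that the $\z\ip$-motive of a smooth $k$-variety has a finite resolution by Chow motives. We obtain two extensions of this theorem in which $p$ is not invertible. Both hold for all $p$ and in all dimensions. First, the integral motive of a smooth variety of dimension $d$ has a resolution $P^0\to P^1(1)[2]\to\dots\to P^d(d)[2d]$, where $P^i$ is a pure motive of dimension at most $d-i$, possibly not compact. Second, if $p$ is inverted only on the Tate twists of effective motives, then geometric motives carry a bounded weight structure that lifts the Chow one. The first result rests on a purity theorem for valuation rings. It implies that Chow motives generate integral geometric motives provided that every variety is stably birational to a smooth projective one. We do not prove that they do so unconditionally.
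\end{abstract}

\tableofcontents

\section*{Introduction}

Suppose that a smooth variety $U$ of dimension $d$ is the complement of a strict normal crossings divisor in a smooth projective $X$. Let $X^i$ be the disjoint union of the $i$-fold intersections of the components of the divisor, and write $\tw{i}$ for $(i)[2i]$. Then the motive of $U$ has a resolution
\begin{equation}\label{esnc}
M(X)\to M(X^1)\tw1\to\dots\to M(X^d)\tw d,\qquad \dim X^i\le d-i.
\end{equation}
Over a perfect field $k$ of characteristic $p$ such compactifications are not known to exist. Bondarko \cite[Theorem 2.2.1]{bzp} used Gabber's alterations to obtain a substitute with $\z\ip$-coefficients. He showed that Chow motives generate $\dmge\ip$, that they form the heart of a bounded weight structure, and that $M(U)$ has weights in $[0,d]$. Much of the theory of motives was then extended to $\z\ip$-coefficients in \cite{kel} and \cite{cdint}.

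Less is known at $p$ itself. The integral form of Bondarko's theorem holds in those dimensions where resolution of singularities is available. This covers dimensions up to $3$ \cite{cp}; see also the recent report \cite{ps} on resolution in large characteristic. In general it is open, and a version for $kgl$-modules is stated as a conjecture in \cite{ass}. Annala and Pstr\k{a}gowski \cite{ap} study integral weights on the subcategory generated by smooth projective varieties. The work closest to ours is that of Bondarko and Kumallagov \cite{bk}. They define a weight structure $w$ on all integral motives, generated by all smooth varieties. Their method does not show that $w$ is generated by Chow motives, or that it restricts to geometric motives.

We call the objects of the heart of $w$ \emph{pure}. A motive has \emph{dimension at most $d$} if it lies in the localizing subcategory $\D_d$ generated by smooth varieties of dimension at most $d$. We prove the following, with no restriction on $p$ or $d$.

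\begin{enumerate}
\item[(A)] The integral motive $M(U)$ has a resolution of exactly the shape \eqref{esnc}, with $M(X^i)$ replaced by a pure motive of dimension at most $d-i$. The weight structure $w$ restricts to every $\D_d$ (Theorem \ref{tmain}).
\item[(B)] To get a bounded weight structure on \emph{geometric} motives it is enough to invert $p$ on the motives $M(W)(1)$. In the resulting category $M(U)$ has a resolution of the shape \eqref{esnc} in which every term except the first comes from a smooth projective variety (Theorem \ref{tcomp}). This category maps both to $\dmge\ip$ and to integral birational motives.
\item[(C)] Bondarko's theorem holds verbatim with integral coefficients if every variety is rationally dominated by a smooth projective variety, \emph{of any dimension}, so that the generic fibre has a point of degree prime to $p$ (Theorem \ref{tcrit}).
\end{enumerate}

These results fall short of the integral form of Bondarko's theorem. We do not show that the pure motives in (A) can be chosen compact, nor that the first term in (B) is a Chow motive.

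The main step towards (A) and (C) is Theorem \ref{tbound}: the boundary motive of $U$ is built from varieties of smaller dimension. Alterations give this up to $p$-torsion. Modulo $p$ we pass to the Riemann--Zariski space of $U$, and show that locally on it motivic cohomology behaves as it does along a normal crossings divisor. The use of valuation rings in place of resolutions follows \cite{km} and \cite{bem}, and we rely on their description of the cohomology of these rings. The idea of producing a pure motive from a weight decomposition of the boundary motive is due to Wildeshaus \cite{wild}.

The paper is organized as follows. In \S1 we collect the facts we need and prove a criterion for restricting $w$ to a subcategory. In \S2 we prove purity for valuation rings, and then (A) and (B). In \S3 we discuss weight complexes and duals, and prove (C).

\begin{notat}
The field $k$ is perfect of characteristic $p>0$. Varieties are reduced, separated and of finite type over $k$. The letters $U$ and $W$ denote smooth varieties unless stated otherwise.

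Our triangulated categories come from stable $\infty$-categories, in which fibres and colimits are taken. For a class $\G$ of objects, $\loc(\G)$ and $\thick(\G)$ are the localizing and the thick subcategory it generates. An \emph{extension} of some objects is a finite iterated one. We write $N/p$ for the cone of $p$ on $N$, and $N\ip$ for the colimit along $p$.

We use the following facts from \cite{nee} freely. Let $\G$ be a set of compact objects of a compactly generated category. Then the compact objects in $\loc(\G)$ form $\thick(\G)$, and the quotient by $\loc(\G)$ is compactly generated by the images of compact objects.
\end{notat}

\section{Preliminaries: motives, valuation rings, and weight structures}

In \S\ref{smot}--\ref{sws} we recall known results. In \S\ref{ssuff} we prove the lemma on weight structures that drives our induction on dimension.

\subsection{Motives with integral coefficients}\label{smot}

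For a quasi-compact quasi-separated $k$-scheme $f:S\to\spe k$, let $DM(S)$ be the category of modules over the motivic cohomology spectrum in $SH(S)$. Its unit is $\one$. These categories have six operations \cite{bem}. We put $DM=DM(k)$ and $h(S)=f_*\one$.

The category $DM$ agrees with Voevodsky's after inverting $p$ by \cite{hko}, and integrally by the recent preprint \cite{zh}. Our proofs do not use the latter comparison.

For a variety $f:X\to \spe k$ put $h_c(X)=f_!\one$ and $M^c(X)=f_*f^!\one$. Let $\G_d$ be the set of motives $M(W)$ with $\dim W\le d$, and let $\D_d=\loc(\G_d)$; thus $\D_{-1}=0$. All the $M(W)$ together generate the localizing subcategory $\dme$ and the thick subcategory $\dmge$. The retracts of motives of smooth projective varieties form $\chowe$.

For a finitely generated field $F/k$ and $N\in DM$ set
$$N^r_j(F)=\varinjlim_{k(W)=F}\Hom(M(W)\tw j,N[r]).$$
We call $N$ \emph{connective} if $N^r_j(F)=0$ for all $F$ and all integers $r>j$. Connective objects are closed under extensions, coproducts and filtered colimits.

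\begin{pr}\label{pmot}
1. The functor $h$ satisfies Zariski descent, and takes cofiltered limits with affine transition maps to colimits. If $i$ is a closed embedding with quasi-compact open complement $j$, and $j^*E=0$, then $E\cong i_*i^*E$.

2. For a closed subvariety $Z\subset X$ there are distinguished triangles
$$h_c(X\setminus Z)\to h_c(X)\to h_c(Z),\qquad M^c(Z)\to M^c(X)\to M^c(X\setminus Z).$$
The natural map $h_c(X)\to h(X)$ is invertible for proper $X$.

3. If $U$ has pure dimension $d$, then $M(U)\cong h_c(U)\tw d$ and $M^c(U)\cong h(U)\tw d\cong\underline{\Hom}(M(U),\one\tw d)$. We denote the resulting map $M(U)\to M^c(U)$ by $\alpha_U$, and its cone by $\partial(U)$.

4. The objects $M(W)\tw j$, $j\in\z$, are compact generators of $DM$. For $c\ge0$ the motive $M(W)\tw c$ is a retract of $M(W\times\mathbb P^c)$, so $\D_d\tw c\subset\D_{d+c}$. For a smooth closed $Z\subset W$ of pure codimension $c$ there is the Gysin triangle
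$$M(W\setminus Z)\to M(W)\to M(Z)\tw c.$$

5. $\Hom(M(W)\tw j,M^c(X)[r])=0$ for every variety $X$, every $j$, and $r>0$.

6. $M(W)\tw j[-i]$ is connective for $i\le j$.
\end{pr}
\begin{proof}
Assertions 1--4 belong to the formalism of six operations for an oriented theory; see \cite{cdbook}, and \cite[Appendix C]{hoy} for non-noetherian schemes. Stratifying $X$ reduces assertion 5 to the vanishing of $H^{2n+r}(-,\z(n))$ on smooth varieties. Assertion 6 follows from Morel's connectivity theorem \cite{morel}, since $H^i(F,\z(n))=0$ for fields $F$ and $i>n$.
\end{proof}

\begin{lem}\label{lcon}
1. Fix $N\in DM$, $W$, $r$ and $c$. Suppose that $N^r_j(k(x))=0$ for all $j<c$ and all points $x\in W$ of codimension $j$. Then every $u:M(W)\to N[r]$ vanishes outside a closed subset of codimension at least $c$. In particular, $u=0$ if $c>\dim W$.

2. Let $\kappa\supset k$ be a field. An object of $DM(\kappa)$ is zero if the cohomology it represents vanishes, in all bidegrees, at the generic points of smooth $\kappa$-schemes.
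\end{lem}
\begin{proof}
1. Suppose that $u$ vanishes outside a closed $Z$ of codimension at least $j$, where $j<c$. Initially we take $Z=W$ and $j=0$. Factor $u$ through the cone of $M(W\setminus Z)\to M(W)$. After removing a closed subset of codimension greater than $j$, this cone is $M(Z)\tw j$ with $Z$ smooth. By assumption, the map $M(Z)\tw j\to N[r]$ vanishes after removing one more such subset. Now repeat.

2. For perfect $\kappa$ apply assertion 1 over $\kappa$. For infinite $\kappa$, the cohomology of a local ring of a smooth $\kappa$-scheme injects into that of its fraction field \cite[\S5]{chk}, and Zariski descent concludes the proof.
\end{proof}

\subsection{Alterations and valuation rings}\label{sval}

Away from $p$ we use Temkin's refinement of Gabber's theorem.

\begin{pr}\label{palt}
1. For a connected $U$ there exist a dense open $U'\subset U$, a dense open $Y'$ in a smooth projective variety $Y$, and a finite \'etale map $Y'\to U'$ whose degree is a power of $p$.

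2. Let $f:U_1\to U$ be finite \'etale of degree $n$, with $U$ connected. Then multiplication by $n$ on $M(U)$ factors through $M(f)$, and multiplication by $n$ on $\partial(U)$ factors through $\partial(U_1)$.
\end{pr}
\begin{proof}
1. By \cite[Theorem 1.2.5]{tem}, an integral variety over a perfect field has a projective separable alteration of $p$-power degree with smooth source. Apply this to a projective model of $U$.

2. The composition $\one\to f_*\one=f_!\one\to\one$ in $DM(U)$ is an element of $H^0(U,\z)$. It equals $n$, as one sees at a geometric point. Apply the transformation $g_!\to g_*$, where $g:U\to\spe k$.
\end{proof}

For a field $F$ of characteristic $p$ put $k_*(F)=K^M_*(F)/p$. For a valuation ring $A$ of $F$, let $k_*(A)\subset k_*(F)$ be the subring generated by the symbols of units of $A$.

\begin{pr}\label{pval}
Let $A$ be a henselian valuation ring of characteristic $p$; a field is allowed. Then $H^i(A,\z/p(n))=0$ for $i\ne n$, and symbols give a ring isomorphism $k_*(A)\cong\bigoplus_nH^n(A,\z/p(n))$.
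\end{pr}
\begin{proof}
By \cite[Theorem 1.1(5)]{bem} there is a multiplicative equivalence $\z/p(n)\cong R\Gamma_{cdh}(-,\Omega^n_{\log})[-n]$ on $\mathbb F_p$-schemes. Since $A$ is local for the $cdh$-topology, its cohomology is $\Omega^n_{A,\log}$, placed in degree $n$. This group is generated by logarithmic forms of units \cite[Theorem 1.2]{morrow}. Let $F$ be the fraction field of $A$. The module $\Omega^1_A$ is torsion-free \cite[Corollary 6.5.21]{gr}, hence flat, so $\Omega^n_A$ injects into $\Omega^n_F$. Finally, $\Omega^n_{F,\log}\cong k_n(F)$ by the theorem of Bloch, Kato and Gabber \cite{bloka}. Compare \cite{km}.
\end{proof}

\subsection{Weight structures: reminder}\label{sws}

We keep the sign conventions of \cite{bws} and \cite{bzp}.

\begin{defi}
A \emph{weight structure} on a triangulated category $C$ is a pair of additive retract-closed classes $C^{w\le0}$, $C^{w\ge0}$ such that:
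\begin{itemize}
\item $C^{w\le0}[1]\subset C^{w\le0}$ and $C^{w\ge0}[-1]\subset C^{w\ge0}$;
\item $\Hom(B,A[1])=0$ for $A\in C^{w\le0}$ and $B\in C^{w\ge0}$;
\item every $N$ has a \emph{weight decomposition}, that is, a distinguished triangle $N\to A\to B$ with $A\in C^{w\le0}$ and $B\in C^{w\ge0}$.
\end{itemize}
We put $C^{w\le i}=C^{w\le0}[-i]$, $C^{w\ge i}=C^{w\ge0}[-i]$ and $C^{[i,j]}=C^{w\ge i}\cap C^{w\le j}$. The \emph{heart} is $C^{[0,0]}$. The structure is \emph{bounded} if every object lies in some $C^{[i,j]}$.
\end{defi}

Each of the two classes is determined by the other through orthogonality. In particular, both are closed under extensions. The objects of $C^{[i,j]}$ are the extensions of objects $P[-r]$ with $P$ in the heart and $i\le r\le j$.

\begin{pr}\label{pws}
1. Let $H$ be a class of objects of an idempotent complete triangulated category, with $\Hom(P,P'[r])=0$ for $P,P'\in H$ and $r>0$. Then $\thick(H)$ has a bounded weight structure whose heart consists of the retracts of finite sums of objects of $H$.

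2. The category $\thick(\G_d\ip)$ has a bounded weight structure $w_{Chow}$. Its heart consists of the retracts of $M(Y)\ip$, for $Y$ smooth projective of dimension at most $d$. The objects of $\G_d\ip$ have weights in $[0,d]$.
\end{pr}
\begin{proof}
Assertion 1 is \cite[Theorem 4.3.2(II) and Proposition 5.2.2]{bws}. Assertion 2 is \cite[Theorem 2.2.1]{bzp}, with the dimensions recorded. That these $Y$ suffice to generate also follows by induction on $d$ from Proposition \ref{palt} and the Gysin triangle.
\end{proof}

Let $\cS$ be a set of compact objects of $DM$. An object is \emph{$\cS$-cellular} if it is the colimit of a sequence $0=C_0\to C_1\to\cdots$ in which each cone is a coproduct of elements of $\cS$. The next lemma is the usual small object argument; cf.\ \cite{pauk}.

\begin{lem}\label{lcell}
1. Every $N\in DM$ fits into a distinguished triangle $N\to P\to C$, where $C$ is $\cS$-cellular and $\Hom(S,P[1])=0$ for all $S\in\cS$.

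2. If $\Hom(S,E[1])=0$ for all $S\in\cS$, then $\Hom(C,E[1])=0$ for every $\cS$-cellular $C$.
\end{lem}
\begin{proof}
1. Put $N_0=N$. Let $N_{n+1}$ be the cone of $\coprod S[-1]\to N_n$, the coproduct being over all maps $S[-1]\to N_n$ with $S\in\cS$. Take $P=\varinjlim N_n$ and use compactness.

2. The groups $\Hom(C_n,E[1])$ vanish, and the maps $\Hom(C_{n+1},E)\to\Hom(C_n,E)$ are onto. Apply the Milnor exact sequence.
\end{proof}

Now we recall the weight structure $w$ of \cite{bk}. An object $N$ lies in $DM^{w\le0}$ if
$$\Hom(M(W)\tw j,N[r])=0\quad\text{for all $W$, all $j\in\z$ and all $r>0$.}$$
An object $B$ lies in $DM^{w\ge0}$ if $\Hom(B,N[1])=0$ for all such $N$. Lemma \ref{lcell} provides weight decompositions.

Both classes are stable under $\tw{\pm1}$, and $DM^{w\le0}$ is closed under coproducts and filtered colimits. By definition $M(W)\in DM^{w\ge0}$. By the Gysin triangle, the same holds for the cone of $M(W')\to M(W)$ when $W'\subset W$ is open. By Proposition \ref{pmot}(5), $M^c(X)\in DM^{w\le0}$.

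Objects of the heart are called \emph{pure}. Those lying in $\dme$ form a category $\pure$, which contains $\chowe$.

\subsection{A lemma on restricting weights}\label{ssuff}

Let $\G$ be a set of compact objects of $DM^{w\ge0}$, and put $\G^+=\{G[-i]:G\in\G,\ i\ge0\}$. Call $N$ \emph{$\G$-negative} if $\Hom(G,N[r])=0$ for $G\in\G$ and $r>0$. Call $\G$ \emph{sufficient} if every $\G$-negative object of $\loc(\G)$ lies in $DM^{w\le0}$.

If $\G$ is sufficient, then Lemma \ref{lcell} for $\cS=\G^+$ gives each object of $\loc(\G)$ a weight decomposition inside $\loc(\G)$, with $\G^+$-cellular third term.

\begin{pr}\label{psuff}
The set $\G$ is sufficient if and only if every $G\in\G$ fits into a distinguished triangle $G\to P_G\to C_G$ with $P_G\in DM^{w\le0}$ and $C_G$ being $\G^+$-cellular. In particular, a union of sufficient sets is sufficient.
\end{pr}
\begin{proof}
We have just seen that the condition is necessary. Suppose that it holds, and let $N\in\loc(\G)$ be $\G$-negative.

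By Lemma \ref{lcell}(2), every map $G\to N$ with $G\in\G$ extends to $P_G$. Summing over all such maps gives $P\to N$, where $P\in\loc(\G)\cap DM^{w\le0}$. Let $N_1$ be its fibre. The object $P$ is $\G$-negative, and $\Hom(G,P)\to\Hom(G,N)$ is onto for $G\in\G$. Hence $N_1$ is again a $\G$-negative object of $\loc(\G)$.

Iterating, we get a sequence $N\to N_1[1]\to N_2[2]\to\cdots$. Its colimit lies in $\loc(\G)$ and receives no non-zero maps from shifts of objects of $\G$. So it is zero.

Now let $T=M(W)\tw j$ be arbitrary and let $r>0$. Since $\Hom(T,P[r])=0$, the map $\Hom(T,N[r])\to\Hom(T,N_1[r+1])$ is injective. The same holds at each later step. Thus $\Hom(T,N[r])$ injects into the colimit of these groups, which is zero because $T$ is compact.
\end{proof}

\section{Motivic resolution of singularities}

In \S\ref{spur} we prove a local statement modulo $p$, and in \S\ref{sbound} we globalize it. The main theorem follows in \S\ref{smain}. The version for geometric motives is proved in \S\ref{scomp}.

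\subsection{Purity modulo $p$ for valuation rings}\label{spur}

Let $V\supset k$ be a valuation ring of finite positive rational rank. Denote its valuation by $v$, its maximal ideal by $\m$ and its residue field by $\kappa$. Let $\q$ be its largest non-maximal prime. Then $\Delta=V_\q^\times/V^\times$ is the smallest non-zero convex subgroup of the value group, so it is archimedean.

Choose $\pi_1,\dots,\pi_s\in V_\q^\times$ whose values form a basis of $\Delta/p\Delta$. For $I\subset\{1,\dots,s\}$ let $\pi_I$ be the product of the symbols $\{\pi_\lambda\}$, $\lambda\in I$, in increasing order.

\begin{lem}\label{lsymb}
Lifting units and multiplying by the $\pi_I$ defines an isomorphism
$$\bigoplus_{I\ne\emptyset}k_{n-|I|}(\kappa)\cong k_n(V_\q)/k_n(V).$$
\end{lem}
\begin{proof}
Let $J$ be the ideal of $k_*(V_\q)$ generated by the symbols $\{1-x\}$, $x\in\m$.

First we show that $J\subset k_*(V)$. Fix $0\ne x\in\m$. Consider those $a\in V_\q^\times$ for which $\{1-x,a\}$ is a sum of symbols $\{1-y,u\}$ with $y\in\m$ and $u\in V^\times$. They form a subgroup containing $V^\times$.

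This subgroup also contains every $a\in V_\q^\times$ with $0<v(a)\le v(x)$. Indeed, write $x=ab$. If $b$ is a unit, then $\{1-x,a\}=-\{1-x,b\}$. If $b\in\m$, then $u=(b-1)/(1-a)$ is a unit and $1-x=(1-a)(1-au)$. Hence
$$\{1-x,a\}=\{1-au,a\}=-\{1-au,u\}.$$
The values of these $a$ generate $\Delta$. This is clear if $v(x)\notin\Delta$, and otherwise it holds because $\Delta$ is archimedean. So the subgroup is all of $V_\q^\times$. Therefore in a symbol $\{1-x,a_2,\dots,a_n\}$ we can replace the $a_i$ by units one at a time. This proves $J\subset k_*(V)$.

It remains to compute $k_*(V_\q)/J$; this part is classical, cf.\ \cite{wad}. Since $-1$ is a $p$-th power, $\{a,a\}=0$ for all $a$. So lifting units defines a homomorphism
$$\sigma:k_*(\kappa)\otimes\Lambda^*(\Delta/p\Delta)\to k_*(V_\q)/J$$
from the graded tensor product, sending $v(\pi_\lambda)$ to $\{\pi_\lambda\}$. It is onto, because $V_\q^\times$ is generated by units, the $\pi_\lambda$ and $p$-th powers.

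Let $F$ be the fraction field and $\Gamma$ the value group. Since $\Gamma/\Delta$ is torsion-free, we can extend $(\pi_\lambda)$ to a family whose values form a basis of $\Gamma/p\Gamma$. Each $a\in F^\times$ has the form $ub^p\prod\pi_\lambda^{e_\lambda}$ with $u\in V^\times$. The formula $\theta(a)=\{\bar u\}+v(a)$ gives a well-defined homomorphism from $F^\times$ to the degree one part of $k_*(\kappa)\otimes\Lambda^*(\Gamma/p\Gamma)$.

We check that $\theta(a)\theta(1-a)=0$. If $a$ or $1-a$ lies in $\m$, one factor is zero. If both are units, this is the Steinberg relation in $\kappa$. If $v(a)<0$, then $\theta(1-a)=\theta(a)$, and this element has square zero.

So $\theta$ extends to $k_*(F)$. It kills $J$, and $\theta\sigma$ is the natural inclusion. Hence $\sigma$ is bijective. The subring $k_*(V)/J$ corresponds to the summand $I=\emptyset$, and the lemma follows.
\end{proof}

\begin{pr}\label{ppur}
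Let $j:\spe V_\q\to\spe V$ and $i:\spe\kappa\to\spe V$ be the complementary embeddings. Then in $DM(V)$ we have
$$\co(\one\to j_*\one)/p\ \cong\ \bigoplus_{I\ne\emptyset}i_*(\one/p)(-|I|)[-|I|].$$
\end{pr}
\begin{proof}
Denote the left-hand side by $C$. Since $j^*C=0$, we have $C\cong i_*i^*C$. The class $\pi_I\in H^{|I|}(V_\q,\z(|I|))$ gives a map $(\one/p)(-|I|)[-|I|]\to C$. Applying $i^*$ we get
$$\varphi:\bigoplus_{I\ne\emptyset}(\one/p)(-|I|)[-|I|]\to i^*C.$$
By Lemma \ref{lcon}(2), it is enough to show that $\varphi$ is bijective on the cohomology of the function field $\kappa'$ of each connected smooth $\kappa$-scheme.

After shrinking, such a scheme is the closed fibre of a scheme \'etale over an affine space over $V$. Let $A$ be the henselian local ring of the latter scheme at the generic point of this fibre. It is a local ind-\'etale extension of a Gauss valuation ring. So $A$ is a henselian valuation ring with the same value group as $V$, and $A/\m A=\kappa'$. The ring $B=A\otimes_VV_\q$ is the localization of $A$ at its largest non-maximal prime. It is henselian too, being a coarsening of a henselian valuation ring.

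By continuity, the cohomology of $i^*C$ at $\kappa'$ is the cohomology of $C$ at $A$. In weight $n$ it is thus computed by the cone of
$$R\Gamma(A,\z/p(n))\to R\Gamma(B,\z/p(n)).$$
By Proposition \ref{pval}, this cone is $k_n(B)/k_n(A)$, placed in degree $n$. The same proposition shows that the source of $\varphi$ gives $\bigoplus_{I\ne\emptyset} k_{n-|I|}(\kappa')$, also in degree $n$.

By construction, on the summand indexed by $I$ the map $\varphi$ sends the reduction of $\xi\in k_{n-|I|}(A)$ to $\pm\xi\pi_I$. So it is bijective by Lemma \ref{lsymb}, applied to $A$.
\end{proof}

\subsection{The boundary motive}\label{sbound}

Put $\E_d=\loc(\G_{d-1}\cup\G_{d-1}\tw1)\subset\D_d$.

\begin{theo}\label{tbound}
If $U$ is smooth of pure dimension $d$, then $\partial(U)\in\E_d$. Consequently $M^c(U)\in\D_d$.
\end{theo}
\begin{proof}
We use induction on $d$. For $d=0$ the variety $U$ is proper, so $\partial(U)=0$. Let $d>0$. We may assume that $U$ is connected, with function field $K$. Put $\T=\E_d\tw{-d}$. We must show that $h_c(U)\to h(U)$ is invertible in $DM/\T$.

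\emph{Step 1: objects of $\T$.} The category $\T$ contains:
\begin{enumerate}
\item[(a)] $h_c(Z)$, for every variety $Z$ of dimension less than $d$;
\item[(b)] $h(W)\tw{-a}$, for $W$ smooth of pure dimension $e$ and $1\le a\le d-e$;
\item[(c)] $h(\spe\kappa)\tw{-a}$, for any field $\kappa/k$ of transcendence degree $e$ and $1\le a\le d-e$.
\end{enumerate}
For (a) we may stratify and take $Z$ smooth of pure dimension $e<d$. Then $h_c(Z)\tw d=M(Z)\tw{d-e}\in\D_{d-1}\tw1$. For (b) we have $h(W)\tw{d-a}=M^c(W)\tw{d-a-e}$, which lies in $\D_{d-a}$ by induction. Finally (c) follows from (b), since $\kappa$ is a filtered union of smooth $k$-algebras of dimension $e$.

Let $U'\subset U$ be dense and open. By (a), $h_c(U')\to h_c(U)$ is invertible in $DM/\T$. By (b) and the dual of the Gysin triangle, so is $h(U)\to h(U')$. Hence the image of $\partial(U)$ in $DM/\E_d$ depends only on $K$. Also $h(U)\to h(\spe K)$ is invertible in $DM/\T$.

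\emph{Step 2: reduction modulo $p$.} Take $U'$, $Y'$ and $Y$ as in Proposition \ref{palt}(1). In $DM/\E_d$ we have $\partial(Y')\cong\partial(Y)=0$. So by Proposition \ref{palt}(2) a power of $p$ kills $\partial(U')\cong\partial(U)$ in this category. It therefore suffices to show that $\partial(U)/p$ vanishes there.

We may assume that $U$ is open in an integral projective variety $X$. By (a), the map $h_c(U)\to h(X)$ is invertible in $DM/\T$. So is $h(X)\to h(X')$ for each projective birational $X'\to X$ with $X'$ integral, because $X$ and $X'$ share a dense open subset. It remains to prove that
\begin{equation}\label{erz}
\varinjlim_{X'}h(X')/p\to h(\spe K)/p
\end{equation}
is invertible in $DM/\T$.

\emph{Step 3: the local statement.} Let $V$ be a valuation ring of $K$ containing $k$. We claim that $h(\spe V)/p\to h(\spe K)/p$ is invertible in $DM/\T$.

Suppose that $V\ne K$, and use the notation of \S\ref{spur}. By Proposition \ref{ppur}, the cone of $h(\spe V)/p\to h(\spe V_\q)/p$ is a sum of shifts of objects $h(\spe\kappa)\tw{-a}/p$ with $1\le a\le s$. The number $s=\dim\Delta/p\Delta$ is at most the rational rank of $V$. By Abhyankar's inequality, that rank is at most $d-\trdeg(\kappa/k)$. So the cone lies in $\T$ by (c). The claim follows by induction on the rank of $V$.

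\emph{Step 4: globalization.} Let $\mathfrak X=\varprojlim X'$ be the Riemann--Zariski space of $K/k$. Its points are the rings $V$ of Step 3. It is an irreducible spectral space of Krull dimension at most $d$.

A non-empty quasi-compact open $O\subset\mathfrak X$ is the preimage of a unique open $O'\subset X'$ for all large $X'$. Let $\Phi(O)\in DM/\T$ be the fibre of
$$\varinjlim_{X'}h(O')/p\to h(\spe K)/p,$$
and put $\Phi(\emptyset)=0$. Any two non-empty opens of $\mathfrak X$ meet, so Zariski descent for $h$ gives the Mayer--Vietoris property for $\Phi$. By continuity, the stalk of $\Phi$ at $V$ is the fibre of the map of Step 3. So it is zero.

Thus for each compact $T\in DM/\T$ the mapping spectra from $T$ to $\Phi(O)$ form a sheaf on $\mathfrak X$ with zero stalks. Sheaves on a spectral space of finite Krull dimension are hypercomplete \cite[Theorem 3.12]{cm}, so this sheaf is zero. Since $DM/\T$ is compactly generated, $\Phi(\mathfrak X)=0$. This says that \eqref{erz} is invertible.
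\end{proof}

\subsection{The main result: integral resolutions by pure motives}\label{smain}

\begin{theo}\label{tmain}
Let $d\ge0$.

1. The set $\G_d$ is sufficient. Hence $w$ restricts to $\D_d$ and to $\dme$.

2. Let $U$ be smooth of dimension $d$. There exist pure motives $P^i\in\D_{d-i}$ and distinguished triangles
$$N^i\to P^i\to N^{i+1}\tw1\qquad(0\le i\le d)$$
with $N^0=M(U)$ and $N^{d+1}=0$. In particular $M(U)\in DM^{[0,d]}$, and $\D_d$ is generated by its pure objects as a localizing subcategory.

3. $\dmge$ is contained in $\thick(\pure)$. On the latter category $w$ restricts to a bounded weight structure with heart $\pure$.

4. If $P\in\D_d$ is pure, then $P\ip$ is a retract of a coproduct of motives $M(Y)\ip$, with $Y$ smooth projective of dimension at most $d$.
\end{theo}
\begin{proof}
1. We use induction, starting from the trivial case $d=-1$. If $\G_{d-1}$ is sufficient, then so is its twist. By Proposition \ref{psuff}, so is $\G'=\G_{d-1}\cup\G_{d-1}\tw1$.

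Let $U$ have pure dimension $d$. By Theorem \ref{tbound}, $\partial(U)\in\loc(\G')$. So there is a distinguished triangle
$$\partial(U)[-1]\to A\to C\to\partial(U),$$
where $A\in DM^{w\le0}$ and $C$ is $\G'^+$-cellular. Let $P$ be the fibre product of $M^c(U)$ and $C$ over $\partial(U)$. It fits into distinguished triangles
\begin{equation}\label{etwo}
M(U)\to P\to C,\qquad A\to P\to M^c(U).
\end{equation}
The second one shows that $P\in DM^{w\le0}$. The first one then shows, by Proposition \ref{psuff}, that the union of $\G'$ with all these $M(U)$ is sufficient. This union and $\G_d$ have the same closure under finite sums and retracts. So $\G_d$ is sufficient as well. For $\dme$, use the union of all $\G_d$.

2. It suffices to prove the following claim and to apply it $d+1$ times, starting from $M(U)$.

\emph{Let $e\ge0$ and let $N\in\D_e\cap DM^{w\ge0}$ be connective. Then there is a distinguished triangle $N\to P\to N'\tw1$, where $P\in\D_e$ is pure and $N'\in\D_{e-1}\cap DM^{w\ge0}$ is connective.}

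Apply Lemma \ref{lcell}(1) to $N$ and
$$\cS=\{M(W)\tw j[-i]:\ 0\le i<j,\ \dim W+j\le e\}.$$
Write the resulting triangle as $N\to P\to N'\tw1$. The cells of $N'$ are the objects $M(W)\tw{j-1}[-i]$. They lie in $\D_{e-1}\cap DM^{w\ge0}$, and they are connective because $i\le j-1$. So $N'$ has the required properties; for the weights we use Lemma \ref{lcell}(2). It follows that $P$ lies in $\D_e\cap DM^{w\ge0}$ and is connective.

Let $r>0$, $j\ge0$ and $\trdeg(F/k)+j\le e$. Then $P^r_j(F)=0$. For $r>j$ this is connectivity, and for $r\le j$ it holds by the choice of $\cS$. By Lemma \ref{lcon}(1), $P$ is $\G_e$-negative. By assertion 1, $P\in DM^{w\le0}$. This proves the claim.

The triangles exhibit $M(U)$ as an extension of the objects $P^i\tw i[-i]$. This gives the remaining statements.

3. Combine assertion 2 with Proposition \ref{pws}(1).

4. Let $N$ be the fibre of $\coprod M(Y)\ip\to P\ip$, where the coproduct is over all maps from such motives. Then $\Hom(M(Y),N[r])=0$ for these $Y$ and $r>0$. Since $p$ is invertible on $N$, Proposition \ref{pws}(2) shows that $N$ is $\G_d$-negative. So $N\in DM^{w\le0}$ by assertion 1. Hence $\Hom(P\ip,N[1])=\Hom(P,N[1])=0$, and the map splits.
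\end{proof}

\begin{rema}
Attaching cells of unbounded dimension produces pure objects formally. What Theorem \ref{tbound} adds is that cells of dimension at most $d$ suffice. This control of dimensions is what makes the inductions in \S\ref{scrit} possible.
\end{rema}

\subsection{A bounded weight structure on geometric motives}\label{scomp}

Let $\mathcal N\subset\dme$ be the localizing subcategory generated by the objects $M(W)\tw1/p$. Put $\Q=\dme/\mathcal N$, and let $\Q_{gm}$ be its subcategory of compact objects. It is the idempotent completion of the quotient of $\dmge$ by the objects $M(W)\tw1/p$.

Thus $p$ is inverted on twisted motives only. The functor $\dmge\to\dmge\ip$ factors through $\Q_{gm}$. So does the functor to the birational motives of \cite{ks} with \emph{integral} coefficients. The unit of $\Q_{gm}$ has endomorphism ring $\z$, since motivic cohomology vanishes in negative weights.

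\begin{theo}\label{tcomp}
1. Let $U$ be smooth of dimension $d$. There is a map $M(U)\to P_U$ in $\dmge$ such that $P_U$ is connective and $P_U\ip$ is a Chow motive. Its cone is an extension of objects $M(Y_i)\tw i[1-i]$, $1\le i\le d$, with $Y_i$ smooth projective of dimension at most $d-i$. For projective $U$ we take $P_U=M(U)$.

2. $\Q_{gm}$ has a bounded weight structure whose heart consists of the retracts of finite sums of the objects $P_U$.

3. For this structure $M(U)\in\Q_{gm}^{[0,\dim U]}$, and the cone of $M(U')\to M(U)$ lies in $\Q_{gm}^{w\ge0}$ for every open $U'\subset U$. The functor $\Q_{gm}\to\dmge\ip$ respects weights.
\end{theo}
\begin{proof}
1. Suppose that $1\le i\le d$, that $N\in\thick(\G_d)$ is connective, and that $N\ip$ has $w_{Chow}$-weights in $[0,i]$. We construct a map $M(Y_i)\tw i[-i]\to N$ whose cone $N'$ has the same properties with $i-1$ in place of $i$. Starting from $N=M(U)$ and $i=d$, we then arrive at $P_U$. We may invert $p$ during the construction, since a $p$-power multiple of the resulting map is integral.

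A weight decomposition gives a smooth projective $Y$ of dimension at most $d$ and a map $u:M(Y)\to N[i]$ through which every map from an effective Chow motive to $N[i]$ factors. Since $N$ is connective, Lemma \ref{lcon}(1) shows that $u$ vanishes on an open $Y'\subset Y$ whose complement has codimension at least $i$. So $u$ factors through $C=\co(M(Y')\to M(Y))$.

By the Gysin triangle, $C\tw{-i}$ lies in $\thick(\G_{d-i}\ip)$ and has weights $\ge0$. Hence there is a map $C\to M(Y_i)\tw i$ whose cone has weights $\ge0$, with $Y_i$ smooth projective of dimension at most $d-i$. As $N[i]$ has weights $\le0$, the map $C\to N[i]$ extends to $u':M(Y_i)\tw i\to N[i]$.

Let $N'$ be the cone of $u'[-i]$. It is an extension of $N$ and $M(Y_i)\tw i[1-i]$. So it is connective, also integrally, and has weights in $[0,i]$. Every map from an effective Chow motive to $N[i]$ factors through $u'$. Hence there are no non-zero maps from effective Chow motives to $N'[i]$, and $N'$ has weights at most $i-1$.

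2. Let $P=P_U$. We first show that
\begin{equation}\label{eneg}
\Hom_\Q(M(W),P[r])=0\quad\text{for all $W$ and all $r>0$.}
\end{equation}
Apply Lemma \ref{lcell}(1) to $P$ and the set of all $M(W)\tw j[-i]$ with $j\ge1$ and $i<j$; here $i$ may be negative. After rotation we get a distinguished triangle $T\to P\to B$. The cells of $T$ are the $M(W)\tw j[-i-1]$, so $T$ is connective and lies in $\dme\tw1$. Hence $B$ is connective too.

For $j\ge1$ we have $B^r_j(F)=0$ for all $r$: by construction if $r\le j$, and by connectivity if $r>j$. By Lemma \ref{lcon}(1), $B$ is right orthogonal to $\dme\tw1$.

Let $P'$ be the pushout of $T\to P$ along $T\to T\ip$. The cone of $P\to P'$ is $\varinjlim T/p^n$, which lies in $\mathcal N$. There is also a distinguished triangle $T\ip\to P'\to B$, whose outer terms are right orthogonal to $\mathcal N$. Therefore the group in \eqref{eneg} equals $\Hom(M(W),P'[r])$.

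The last triangle shows that $P'$ is connective, so $(P')^r_0(F)=0$ for $r>0$. For $j\ge1$ and $r>0$ we have
$$(P')^r_j(F)=T^r_j(F)\ip=P^r_j(F)\ip=0,$$
because $P\ip$ is a Chow motive. Now Lemma \ref{lcon}(1) gives \eqref{eneg}.

Each $P_{U'}$ is an extension of retracts of objects $M(W)[-i]$ with $i\ge0$. So \eqref{eneg} gives $\Hom_\Q(P_{U'},P_U[r])=0$ for $r>0$. Moreover, $M(U)$ is an extension of $P_U$ and the objects $M(Y_i)\tw i[-i]$, and $M(Y_i)\tw i$ is a retract of $P_{Y_i\times\mathbb P^i}$. So the $P_U$ generate $\Q_{gm}$ as a thick subcategory. Apply Proposition \ref{pws}(1).

3. The description of $M(U)$ just given yields the first statement, and the Gysin triangle yields the second. The functor respects weights because it maps the heart of a bounded weight structure into the heart.
\end{proof}

\begin{rema}
After inverting $p$, assertion 1 is a form of the effectivity bounds for weight complexes of Bondarko and Sosnilo \cite{bs}. The object $B$ above is the birational motive of $U$ studied by Kahn and Sujatha \cite{ks}. Assertion 2 glues the Chow weight structure away from $p$ to the birational one at $p$.
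\end{rema}

\section{Applications}

In \S\ref{swc} we obtain integral weight complexes and weight spectral sequences. In \S\ref{sdual} we treat motives with compact support. In \S\ref{scrit} we describe what is still needed for the integral form of Bondarko's theorem.

\subsection{Weight complexes and weight spectral sequences}\label{swc}

\begin{pr}
1. There is an exact conservative functor $t:\dmge\to K^b(\pure)$ extending the inclusion of $\chowe$. It sends $M(U)$ to a complex $P^0\to P^1\tw1\to\dots\to P^d\tw d$ with $P^i$ as in Theorem \ref{tmain}(2).

2. Let $H$ be a cohomological functor on $\dme$ and let $N\in\dmge$. There is a convergent spectral sequence $E_1^{ab}=H^b(t(N)^{-a})\Rightarrow H^{a+b}(N)$, functorial in $N$ from $E_2$ on.

3. The same constructions apply to $\Q_{gm}$ and its heart. The inclusion of this heart into $\Q_{gm}$ induces an isomorphism on $K_0$.
\end{pr}
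\begin{proof}
These are general properties of bounded weight structures; see \cite[Theorems 2.4.2, 3.3.1 and 5.3.1]{bws}, and \cite{sos} for the exactness of $t$. Apply them to the structures of Theorem \ref{tmain}(3) and Theorem \ref{tcomp}(2).
\end{proof}

\subsection{Duals and motives with compact support}\label{sdual}

\begin{pr}
For every variety $X$ of dimension $d$, the motive $M^c(X)$ is effective and lies in $\D_d$. For every compact $N\in\D_d$ we have $\underline{\Hom}(N,\one\tw d)\in\D_d$.
\end{pr}
\begin{proof}
For the first statement, stratify $X$ and apply Theorem \ref{tbound}. For the second we may take $N=M(W)$, with $W$ of pure dimension $e\le d$. The object in question is then $M^c(W)\tw{d-e}$.
\end{proof}

\subsection{When do Chow motives generate?}\label{scrit}

\begin{theo}\label{tcrit}
Suppose that $\G_{d-1}\subset\thick(\chowe)$. Let $U$ be smooth and connected of dimension $d$. Consider the following conditions.
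\begin{enumerate}
\item[(i)] $M(U)\in\thick(\chowe)$.
\item[(ii)] For some dense open $U'\subset U$ and some $n$ prime to $p$, the map $n\alpha_{U'}$ factors through an effective Chow motive.
\item[(iii)] There are a smooth projective $Y$ of any dimension, an open $Y'\subset Y$, and a map $g:Y'\to U$ whose generic fibre has a closed point of degree prime to $p$.
\end{enumerate}
Then (i) is equivalent to (ii), and (iii) implies both.

Consequently, if (iii) holds for all connected $U$, then $\dmge=\thick(\chowe)$. In that case $\dmge$ has a bounded weight structure with heart $\chowe$, for which $M(U)$ has weights in $[0,\dim U]$.
\end{theo}
\begin{proof}
Assume (i). By Proposition \ref{pws}(1), $w$ restricts to $\thick(\chowe)$, with heart $\chowe$. Take a weight decomposition $M(U)\to A\to B$ in this category. Then $A\in\chowe$, since $M(U)$ and $B$ have weights $\ge0$. As $\Hom(B[-1],M^c(U))=0$, the map $\alpha_U$ factors through $A$. So (ii) holds.

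Assume (ii). We work in $DM/\loc(\chowe)$, where $\E_d$ vanishes by hypothesis. By the Gysin triangle, dense open embeddings of $d$-dimensional smooth varieties induce isomorphisms there. By Theorem \ref{tbound}, $\alpha_{U'}$ is invertible there, whereas $n\alpha_{U'}=0$. So $n$ kills $M(U)$. By Proposition \ref{palt}, a power of $p$ kills it too. Hence $M(U)\in\loc(\chowe)$, and (i) follows by compactness.

Assume (iii), and let $n$ be the degree of the point. Its residue field is separable over $k(U)$. So after shrinking $U$ and $Y'$ there is a finite \'etale map $U_1\to U$ of degree $n$ that factors through $g$. By Proposition \ref{palt}(2), $n\alpha_U$ factors through $\alpha_U\circ M(g)$. The latter map extends to $M(Y)$, because the cone of $M(Y')\to M(Y)$ has weights $\ge0$ and $M^c(U)$ has weights $\le0$. So (ii) holds.

The last statement follows by induction on $d$, using Theorem \ref{tmain}(2) for the bound on weights.
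\end{proof}

\begin{rema}
Condition (iii) holds if $U\times\mathbb P^m$ has a smooth projective model for some $m$. The usual induction does not apply to such a model, since its boundary may have dimension greater than $d$. For $d=4$ the hypothesis on $\G_{d-1}$ holds by \cite{cp}.
\end{rema}

If one allows a larger heart, a finiteness statement is enough.

\begin{pr}
Suppose that $M^c(U)$ is compact for all smooth $U$; this holds if all $M(U)$ are dualizable. Then $w$ restricts to a bounded weight structure on $\dmge$.
\end{pr}
\begin{proof}
By Proposition \ref{pws}(1), it suffices to show that each $\thick(\G_d)$ is generated by pure objects. Suppose that $\thick(\G_{d-1})=\thick(H)$ with $H$ consisting of pure objects, and let $U$ have pure dimension $d$.

The object $\partial(U)$ is compact. So Theorem \ref{tbound} places it in $\thick(H\cup H\tw1)$, a category to which $w$ restricts. Hence the objects $A\in DM^{w\le0}$ and $C\in DM^{w\ge0}$ in \eqref{etwo} can be chosen in this category. Then $P$ is a pure object of $\thick(\G_d)$, and $M(U)$ is an extension of $P$ and $C[-1]$.
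\end{proof}

\begin{thebibliography}{CHK97}

\bibitem[AP25]{ap} T. Annala, P. Pstr\k{a}gowski, \emph{A note on weight filtrations at the characteristic}, arXiv:2502.19626.

\bibitem[ASS26]{ass} T. Annala, M. Satriano, E. Sundbo, \emph{Grothendieck ring of varieties and at-the-characteristic numerical invariants}, arXiv:2610.02690.

\bibitem[BEM25]{bem} T. Bachmann, E. Elmanto, M. Morrow, \emph{$\mathbb A^1$-invariant motivic cohomology of schemes}, arXiv:2508.09915.

\bibitem[BlK86]{bloka} S. Bloch, K. Kato, \emph{$p$-adic \'etale cohomology}, Publ. Math. IH\'ES 63 (1986).

\bibitem[Bon10]{bws} M.V. Bondarko, \emph{Weight structures vs.\ $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general)}, J. K-Theory 6 (2010).

\bibitem[Bon11]{bzp} M.V. Bondarko, \emph{$\z[1/p]$-motivic resolution of singularities}, Compos. Math. 147 (2011); arXiv:1002.2651.

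\bibitem[BoK17]{bk} M.V. Bondarko, D.Z. Kumallagov, \emph{On Chow weight structures without projectivity and resolution of singularities}, arXiv:1711.08454.

\bibitem[BoS22]{bs} M.V. Bondarko, V.A. Sosnilo, \emph{On Chow-weight homology of geometric motives}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem[CD15]{cdint} D.-C. Cisinski, F. D\'eglise, \emph{Integral mixed motives in equal characteristic}, Doc. Math., Extra Vol. Merkurjev (2015).

\bibitem[CD19]{cdbook} D.-C. Cisinski, F. D\'eglise, \emph{Triangulated categories of mixed motives}, Springer, 2019.

\bibitem[CM21]{cm} D. Clausen, A. Mathew, \emph{Hyperdescent and \'etale $K$-theory}, Invent. Math. 225 (2021).

\bibitem[CHK97]{chk} J.-L. Colliot-Th\'el\`ene, R. Hoobler, B. Kahn, \emph{The Bloch--Ogus--Gabber theorem}, Fields Inst. Commun. 16 (1997).

\bibitem[CP09]{cp} V. Cossart, O. Piltant, \emph{Resolution of singularities of threefolds in positive characteristic I, II}, J. Algebra 320 (2008) and 321 (2009).

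\bibitem[GR03]{gr} O. Gabber, L. Ramero, \emph{Almost ring theory}, Lecture Notes in Math. 1800, Springer, 2003.

\bibitem[Hoy14]{hoy} M. Hoyois, \emph{A quadratic refinement of the Grothendieck--Lefschetz--Verdier trace formula}, Algebr. Geom. Topol. 14 (2014).

\bibitem[HK\O17]{hko} M. Hoyois, S. Kelly, P.A. \O stv\ae r, \emph{The motivic Steenrod algebra in positive characteristic}, J. Eur. Math. Soc. 19 (2017).

\bibitem[KS17]{ks} B. Kahn, R. Sujatha, \emph{Birational motives, II: triangulated birational motives}, Int. Math. Res. Not. (2017).

\bibitem[Kel13]{kel} S. Kelly, \emph{Triangulated categories of motives in positive characteristic}, arXiv:1305.5349.

\bibitem[KM21]{km} S. Kelly, M. Morrow, \emph{$K$-theory of valuation rings}, Compos. Math. 157 (2021).

\bibitem[Mor05]{morel} F. Morel, \emph{The stable $\mathbb A^1$-connectivity theorems}, K-Theory 35 (2005).

\bibitem[Mrw19]{morrow} M. Morrow, \emph{$K$-theory and logarithmic Hodge--Witt sheaves of formal schemes in characteristic $p$}, Ann. Sci. \'Ec. Norm. Sup\'er. 52 (2019).

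\bibitem[Nee92]{nee} A. Neeman, \emph{The connection between the $K$-theory localization theorem of Thomason, Trobaugh and Yao and the smashing subcategories of Bousfield and Ravenel}, Ann. Sci. \'Ec. Norm. Sup\'er. 25 (1992).

\bibitem[Pau12]{pauk} D. Pauksztello, \emph{A note on compactly generated co-$t$-structures}, Comm. Algebra 40 (2012).

\bibitem[PS26]{ps} A. Perry, S. Schreieder, \emph{Resolution of singularities in large characteristic}, in: Report on the first Jane Street Math+AI Workshop, arXiv:2612.50916.

\bibitem[Sos19]{sos} V. Sosnilo, \emph{Theorem of the heart in negative $K$-theory for weight structures}, Doc. Math. 24 (2019).

\bibitem[Tem17]{tem} M. Temkin, \emph{Tame distillation and desingularization by $p$-alterations}, Ann. of Math. 186 (2017).

\bibitem[Wad83]{wad} A. Wadsworth, \emph{$p$-Henselian fields: $K$-theory, Galois cohomology, and graded Witt rings}, Pacific J. Math. 105 (1983).

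\bibitem[Wil09]{wild} J. Wildeshaus, \emph{Chow motives without projectivity}, Compos. Math. 145 (2009).

\bibitem[Zha26]{zh} B. Zhang, \emph{Voevodsky's motives and zeroth slice of motivic sphere}, arXiv:2610.34898.

\end{thebibliography}

\end{document}
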